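\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rH}{\mathrm H}
\newcommand{\gl}{\mathbf{GL}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\renewcommand{\u}{\mathbf u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prob}[theo]{Problem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On Schr\"odinger's bridge problem for arbitrary quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

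\begin{abstract}
Friedland proved that a quantum channel which sends every state to a positive
definite matrix can be scaled to a channel carrying one prescribed positive
definite density matrix to another. We replace his hypothesis by a necessary and
sufficient condition of Hall type. It applies to every channel, and more
generally to every linear map preserving positive semi-definiteness. We then
characterize the maps that can be scaled for all pairs of positive definite
density matrices. In dimension $n$ it suffices that the map and its dual each send
every pure state to a matrix of rank greater than $n/2$, and some pure state to
a matrix of rank $n$. The threshold is sharp. Finally, we solve the
Georgiou--Pavon system, with hermitian factors, under a Hall condition in place of
positivity.
\end{abstract}

\section{Introduction}
In its discrete form, Schr\"odinger's bridge problem \cite{Sch31} concerns a
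nonnegative matrix $A$ and two positive probability vectors $\p,\q$. One wants to
multiply $A$ on both sides by positive diagonal matrices so that it becomes column
stochastic and carries $\p$ to $\q$. This can always be done when the entries of $A$
are positive. In general it can be done if and only if the following Hall condition
holds \cite{Bru68,MS69}. Whenever the submatrix of $A$ with columns $I$ and rows $J$
vanishes,
\begin{equation}\label{hall}
\sum_{i\in I}p_i+\sum_{j\in J}q_j\le 1,
\end{equation}
with equality only if the complementary submatrix vanishes too. Our aim is the
corresponding theorem for quantum channels.

We write $[n]=\{1,\ldots,n\}$. As in \cite{Fri16}, $\rH_{n,+}$ and $\rH_{n,++}$ are
the cones of positive semi-definite and positive definite matrices in
$\C^{n\times n}$, and $\rH_{n,+,1}$, $\rH_{n,++,1}$ are their subsets of trace one. A
linear map $Q:\C^{n\times n}\to\C^{m\times m}$ will be called \emph{nonnegative} if
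$Q(\rH_{n,+})\subseteq\rH_{m,+}$, and \emph{positive} if
$Q(\rH_{n,+,1})\subset\rH_{m,++}$. (Many authors say ``positive'' and ``positivity
improving'', respectively.) The dual map $Q'$ is defined by $\tr Q(X)Y=\tr XQ'(Y)$.
Among the nonnegative maps are the completely positive ones,
\begin{equation}\label{kraus}
Q(X)=\sum_{i=1}^k A_iXA_i^*,
\end{equation}
and a quantum channel is a completely positive map that preserves the trace. The
scalings of $Q$ are the maps
\[
Q_{S,T}(X)=SQ(TXT^*)S^*,\qquad S\in\gl(m,\C),\ T\in\gl(n,\C).
\]
We say that $Q$ \emph{bridges} $(\alpha,\beta)$ if some trace preserving scaling $R$
of $Q$ satisfies $R(\alpha)=\beta$. If $Q$ is completely positive, such an $R$ is a
quantum channel.

\begin{prob}\label{problem}
Let $Q$ be a nonnegative map. Which pairs
$(\alpha,\beta)\in\rH_{n,++,1}\times\rH_{m,++,1}$ does $Q$ bridge? When does it bridge
all of them?
\end{prob}

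Friedland \cite{Fri16}, answering a question of Georgiou and Pavon \cite{GP15},
showed that a positive quantum channel bridges every pair; see also
\cite[\S9]{Ide16}. For $\alpha=\frac1nI_n$ and $\beta=\frac1mI_m$, the first question
was answered by Gurvits \cite{Gur04} when $m=n$, and by Cariello \cite{Car16} in
general.

For arbitrary $\alpha,\beta$ the closest result is that of Franks \cite{Fra18}. He
characterized \emph{approximate} solvability for \emph{completely positive} maps, by
inequalities \eqref{hall} attached to a generic pair of flags. The null pairs, their
weights, and the triangular scalings used below are taken from his paper.
Hirai \cite{Hir22} treats these inequalities, and attainment at interior points, by
geodesic convexity and submodularity. For completely positive maps there are also
general tools that bear on exact solvability: King's theorem on quiver
representations \cite{Kin94}, and the convexity theorem of Heinzner and Huckleberry
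\cite{HH96}. They apply through the holomorphic action of $S,T$ on the matrices $A_i$
in \eqref{kraus}, which a general nonnegative map does not have.

We answer both questions of Problem~\ref{problem} with no further assumption on $Q$.
The role of a zero submatrix is played by a pair of subspaces $(K,L)$ such that
$\y^*Q(\x\x^*)\y=0$ for all $\x\in K$, $\y\in L$. Fix a generic pair of flags, and let
$I,J$ record the positions of $K,L$ relative to them. Let $\p,\q$ list the eigenvalues
of $\alpha,\beta$ in nonincreasing order. Our main result, Theorem~\ref{main}, says that
\emph{$Q$ bridges $(\alpha,\beta)$ if and only if \eqref{hall} holds for each such pair
$(K,L)$, with equality only if $K,L$ have complements that form another such pair.}
Dropping the clause about equality characterizes approximate solvability, so the
criterion of Franks holds without complete positivity.

The maps that bridge all pairs are characterized in Theorem~\ref{all}. They form a
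much larger class than the positive maps. For $m=n$, let $d(Q)$ be the least rank of
$Q(\x\x^*)$ over $\x\ne0$. Friedland's hypothesis is $d(Q)=d(Q')=n$. We show that it is
enough to have
\[
d(Q)+d(Q')>n,
\]
together with the necessary condition that each of $Q,Q'$ sends some matrix of rank one
to a positive definite matrix. The bound cannot be lowered.

The paper is arranged as follows. In \S\ref{sec:prelim} we introduce null pairs and
their weights. In \S\ref{sec:generic} we show that a generic pair of flags is at least
as good as any other; this is where the lack of complete positivity calls for a new
argument. The main theorem is proved in \S\ref{sec:exist}, and the maps that bridge
all pairs are the subject of \S\ref{sec:all}. In \S\ref{sec:GP} we give a sufficient
condition for the system of Georgiou and Pavon to have a solution with hermitian
factors.

\section{Preliminary results on null pairs}\label{sec:prelim}
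From now on $Q:\C^{n\times n}\to\C^{m\times m}$ is nonnegative. Then so is $Q'$, and
$(Q_{S,T})'(Y)=T^*Q'(S^*YS)T$. We write $P_K$ for the orthogonal projection on a
subspace $K$, and we extend operators on $K$ by zero on $K^\perp$. Let
$\Pi_n^\downarrow$ be the set of probability vectors $\p\in\R^n$ with
$p_1\ge\cdots\ge p_n\ge0$, and put $D(\p)=\diag(p_1,\ldots,p_n)$.

The \emph{marginals} of $Q$ are the pair $(Q'(I_m),Q(I_n))$. Let $\alpha,\beta$ be
positive definite density matrices with eigenvalue vectors $\p\in\Pi_n^\downarrow$,
$\q\in\Pi_m^\downarrow$. A map $R$ is trace preserving with $R(\alpha)=\beta$ exactly
when $X\mapsto R(\alpha^{1/2}X\alpha^{1/2})$ has marginals $(\alpha,\beta)$. Unitary
scalings conjugate the two marginals independently. Hence $Q$ bridges $(\alpha,\beta)$
if and only if some scaling of $Q$ has marginals $(D(\p),D(\q))$. In this case we call
$(\p,\q)$ \emph{attainable}. We call $(\p,\q)$ \emph{approximately attainable} if
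$(D(\p),D(\q))$ is a limit of marginals of scalings of $Q$.

A pair of subspaces $N=(K,L)$, where $K\subseteq\C^n$ and $L\subseteq\C^m$, is a
\emph{null pair} of $Q$ if $\tr P_LQ(P_K)=0$. By nonnegativity this is equivalent to
each of the conditions
\[
L\subseteq\ker Q(\x\x^*)\ \text{ for all }\x\in K,\qquad
K\subseteq\ker Q'(\y\y^*)\ \text{ for all }\y\in L.
\]
For example, $(\range X,\ker Q(X))$ is a null pair for each $X\in\rH_{n,+}$. The two
conditions show that the set $\cN$ of null pairs is closed under the operations
\[
(K,L)\wedge(K_1,L_1)=(K\cap K_1,L+L_1),\qquad
(K,L)\vee(K_1,L_1)=(K+K_1,L\cap L_1).
\]
Thus $\cN$ is a lattice, and it inherits the modular law from the lattices of subspaces.
Its least and greatest elements are the \emph{trivial} pairs $\hat0=(0,\C^m)$ and
$\hat1=(\C^n,0)$. We say that $(K,L)\in\cN$ \emph{splits} if it has a complement in
$\cN$, that is, a null pair $(K_1,L_1)$ with $K\oplus K_1=\C^n$ and $L\oplus L_1=\C^m$.
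These sums need not be orthogonal.

Let $\Gamma=\gl(n,\C)\times\gl(m,\C)$. Each $\gamma=(g,h)\in\Gamma$ gives two complete
flags: $E_i$ is the span of the first $i$ columns of $g$, and $F_j$ is the span of the
first $j$ columns of $h$. The \emph{position} of $N=(K,L)$ at $\gamma$ is the pair of
sets
\[
I=\{i\in[n]:K\cap E_i\ne K\cap E_{i-1}\},\qquad
J=\{j\in[m]:L\cap F_j\ne L\cap F_{j-1}\}.
\]
Given $\p\in\Pi_n^\downarrow$ and $\q\in\Pi_m^\downarrow$, put $p_{n+1}=q_{m+1}=0$. The
\emph{weight} of $N$ is
\begin{equation}\label{weight}
\begin{split}
w_\gamma(N)&=\sum_{i\in I}p_i+\sum_{j\in J}q_j\\
&=\sum_{i=1}^n(p_i-p_{i+1})\dim(K\cap E_i)+\sum_{j=1}^m(q_j-q_{j+1})\dim(L\cap F_j).
\end{split}
\end{equation}
The trivial pairs split and have weight $1$. We consider two conditions on
$(\gamma,\p,\q)$:
\begin{itemize}
\item[(H)] Every null pair has weight at most $1$.
\item[(H$^+$)] Condition (H) holds, and every null pair of weight $1$ splits.
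\end{itemize}
The map $(K,L)\mapsto(TK,S^*L)$ is a lattice isomorphism from the null pairs of
$Q_{S,T}$ to those of $Q$. It preserves positions if $(g,h)$ is replaced by
$(Tg,S^*h)$. So both conditions survive a scaling, provided that the flags are moved
along with it.

\begin{lemma}\label{lattice}
Let $M,N\in\cN$.
\begin{enumerate}
\item $w_\gamma(M\wedge N)+w_\gamma(M\vee N)\ge w_\gamma(M)+w_\gamma(N)$.
\item If $M\wedge N$ and $M\vee N$ split, then $N$ splits.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1}. Since $(K+K_1)\cap E\supseteq K\cap E+K_1\cap E$, we have
\[
\dim(K\cap K_1\cap E)+\dim((K+K_1)\cap E)\ge\dim(K\cap E)+\dim(K_1\cap E).
\]
Apply this to each term in the second line of \eqref{weight}.

\emph{2}. Let $C_1,C_2$ be complements of $M\wedge N$ and $M\vee N$, respectively, and
put $M_1=M\wedge C_1$. Then $N\wedge M_1=\hat0$. The modular law gives
$(M\wedge N)\vee M_1=M$ and $(M_1\vee C_2)\wedge(M\vee N)=M_1$. Hence
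\[
N\vee M_1\vee C_2=N\vee M\vee C_2=\hat1,\qquad N\wedge(M_1\vee C_2)=N\wedge M_1=\hat0.
\]
So $M_1\vee C_2$ is a complement of $N$.
\end{proof}

\begin{lemma}\label{necessary}
If $(\p,\q)$ is attainable, then \textup{(H$^+$)} holds for some $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
We may assume that $Q$ has marginals $(D(\p),D(\q))$. Take $\gamma=(I_n,I_m)$. Then
$D(\p)=\sum_i(p_i-p_{i+1})P_{E_i}$ and $\tr P_KP_{E_i}\ge\dim(K\cap E_i)$, and likewise
for $\q$ and $L$. So each null pair satisfies
\[
0\le\tr P_{L^\perp}Q(P_{K^\perp})=1-\tr P_KD(\p)-\tr P_LD(\q)\le1-w_\gamma(K,L).
\]
If the weight is $1$, then $(K^\perp,L^\perp)$ is a null pair, so $(K,L)$ splits.
\end{proof}

Both of our existence proofs approximate $Q$ by the maps
\begin{equation}\label{Qk}
Q_k(X)=Q(X)+\frac{\tr X}{k}I_m,\qquad k=1,2,\ldots.
\end{equation}
The maps $Q_k$ and $Q_k'$ are positive. The next lemma controls the passage to the limit.

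\begin{lemma}\label{limit}
Let $X_k,\alpha_k\in\rH_{n,+,1}$ and $\beta_k\in\rH_{m,+,1}$ satisfy
\begin{equation}\label{petz}
\alpha_k=X_k^{1/2}Q_k'\bigl(V_k^{-1/2}\beta_kV_k^{-1/2}\bigr)X_k^{1/2},
\qquad V_k=Q_k(X_k).
\end{equation}
Let $(X,\alpha_\infty,\beta_\infty)$ be the limit of a subsequence of
$(X_k,\alpha_k,\beta_k)$. Then the null pair $(K,L)=(\range X,\ker Q(X))$ satisfies
\[
\tr P_K\alpha_\infty+\tr P_L\beta_\infty\ge1.
\]
\end{lemma}
\begin{proof}
Put $W_k=V_k^{-1/2}Q_k(X_k^{1/2}P_{K^\perp}X_k^{1/2})V_k^{-1/2}$. Then
$0\preceq W_k\preceq I_m$, and \eqref{petz} gives
$\tr P_{K^\perp}\alpha_k=\tr W_k\beta_k$. Pass to a further subsequence along which
$W_k\to W$. We obtain
\[
Q(X)^{1/2}WQ(X)^{1/2}=Q(X^{1/2}P_{K^\perp}X^{1/2})=0.
\]
So $W$ vanishes on $L^\perp$, and $W\preceq P_L$. Therefore
$1-\tr P_K\alpha_\infty=\tr W\beta_\infty\le\tr P_L\beta_\infty$.
\end{proof}

\section{Generic flags}\label{sec:generic}
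Identify $(K,L)$ with $(P_K,P_L)$. Then $\cN$ is a compact real algebraic set. Put
$\eta(N)=0$ if $N$ splits, and $\eta(N)=1$ otherwise. Let $\cT(\gamma)$ be the finite set
of triples $(I,J,\eta(N))$, where $N$ runs over $\cN$ and $(I,J)$ is the position of $N$
at $\gamma$. We call $\gamma$ \emph{generic} if $\cT$ is constant near $\gamma$. This
notion depends on $Q$ only.

By the Tarski--Seidenberg theorem the finitely many level sets of $\cT$ are
semialgebraic, so their boundaries have smaller dimension than $\Gamma$
\cite[Chapter~2]{BCR98}. Hence the generic points form an open subset of $\Gamma$ whose
complement has measure zero.

For a completely positive map the null pairs are defined by holomorphic equations, and
the nongeneric points lie in a complex hypersurface, which does not disconnect $\Gamma$.
For a nonnegative map the equations are only real, and we must allow for walls of real
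codimension one. We shall show that an obstruction to (H) or (H$^+$) cannot disappear at
such a wall. The argument is in the spirit of Galois descent for Harder--Narasimhan
filtrations.

We use two standard facts. The curve selection lemma \cite[Proposition~8.1.13]{BCR98}
says that if a point lies in the closure of a semialgebraic set, then there is a real
analytic arc which passes through the point at $t=0$ and lies in the set for small $t>0$.
Rellich's theorem \cite[\S II.6]{Kat76} says that a hermitian matrix depending
analytically on one real variable has, locally, analytic eigenvalues and an analytic
orthonormal basis of eigenvectors.

\begin{theo}\label{generic}
Let $\p\in\Pi_n^\downarrow$ and $\q\in\Pi_m^\downarrow$, with zero entries allowed. If
\textup{(H)} holds for some $\gamma\in\Gamma$, then it holds for every generic $\gamma$.
The same is true of \textup{(H$^+$)}.
\end{theo}
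\begin{proof}
Choose $\theta>0$ smaller than every positive difference of two numbers of the form
$\sum_{i\in I}p_i+\sum_{j\in J}q_j$. Define
\[
v(\gamma,N)=w_\gamma(N)+\theta\eta(N),\qquad \delta(\gamma)=\max_{N\in\cN}v(\gamma,N).
\]
These are semialgebraic functions with finitely many values, and $\delta\ge1$. A pair that
maximizes $v(\gamma,\cdot)$ also maximizes $w_\gamma$. Condition (H) says that
$\delta(\gamma)\le1+\theta$, and (H$^+$) says that $\delta(\gamma)=1$. It is therefore
enough to prove that every generic point minimizes $\delta$.

\emph{Step 1. The minimizers of $\delta$ form an open set.}
A complement of $N$ is also a complement of every null pair close to $N$. So $\eta$ is
upper semicontinuous. So are the dimensions in \eqref{weight}, and hence so is $v$. As
$\cN$ is compact, $\delta$ is upper semicontinuous. Since it has finitely many values, the
claim follows.

\emph{Step 2. If $\gamma(t)\in\Gamma$ and $N(t)=(K(t),L(t))\in\cN$ are real analytic on an
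interval around $0$, then $v(\gamma(t),N(t))$ takes a single value for all small $t\ne0$ of
either sign.}
Let $g_i(t)$ consist of the first $i$ columns of $g(t)$. Then
\[
\dim(K(t)\cap E_i(t))=i-\rank\bigl((I_n-P_{K(t)})g_i(t)\bigr).
\]
The rank of an analytic matrix function is constant on a punctured neighborhood of $0$. The
same applies to $L(t)$, so the weight is constant there.

If no $N(t)$ splits, we are done. Otherwise let $(K_1,L_1)$ be a complement of some
$N(t_0)$. The analytic function $\det(P_{K(t)}+P_{K_1})\det(P_{L(t)}+P_{L_1})$ is nonzero at
$t_0$, and hence at all small $t\ne0$. The dimensions of $K(t)$ and $L(t)$ are constant. So
$(K_1,L_1)$ is a complement of $N(t)$ for all small $t\ne0$.

\emph{Step 3. Let $\gamma(s)\in\Gamma$ be polynomial in the real variable $s$ near $0$. Let
$\delta_+$ and $\delta_-$ be the values of $\delta(\gamma(s))$ for small $s>0$ and small
$s<0$. Then $\delta_+=\delta_-$.}
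These two values exist because $\delta(\gamma(s))$ is semialgebraic with finitely many
values. By symmetry it suffices to prove $\delta_-\ge\delta_+$.

By compactness of $\cN$, the set of $(s,N)$ with $s>0$ small and $v(\gamma(s),N)=\delta_+$
has a limit point with $s=0$. Curve selection gives an analytic arc $(s(t),N(t))$. After an
analytic change of parameter, $s(t)=t^e$ for some integer $e\ge1$. The polynomial equations
of $\cN$ hold on $N(t)$ for small $t>0$, and so for all small $t$. We thus have an analytic
arc in $\cN$ such that
\begin{equation}\label{arc}
v(\gamma(t^e),N(t))=\delta_+\quad\text{for all small }t>0.
\end{equation}
Among all analytic arcs in $\cN$ and integers $e\ge1$ satisfying \eqref{arc}, choose one with
$e$ least. By Step 2, \eqref{arc} holds for small $t<0$ as well. If $e$ is odd, this gives
$\delta_-\ge\delta_+$.

Suppose that $e$ is even. For small $t>0$, both $N(t)$ and $N(-t)$ maximize $v$ at the same
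point $\gamma(t^e)$. By part \emph{1} of Lemma~\ref{lattice}, the pairs
\begin{equation}\label{meetjoin}
N(t)\wedge N(-t),\qquad N(t)\vee N(-t)
\end{equation}
both have maximal weight. By part \emph{2}, if $N(t)$ does not split, then one of them does
not split. In any case one of the pairs \eqref{meetjoin} has $v=\delta_+$.

The even function $P_{K(t)}+P_{K(-t)}$ equals $H(t^2)$, where $H(\tau)$ is hermitian and
analytic for real $\tau$ near $0$. Moreover
\[
K(t)\cap K(-t)=\ker(H(t^2)-2I_n),\qquad K(t)+K(-t)=(\ker H(t^2))^\perp.
\]
By Rellich's theorem the projections on $\ker(H(\tau)-2I_n)$ and $\ker H(\tau)$, for small
$\tau\ne0$, extend analytically across $0$. The same holds for $L$. So for small $t>0$ the
pairs \eqref{meetjoin} equal $N_1(t^2)$ and $N_2(t^2)$, where $N_1,N_2$ are analytic arcs. As
before, these arcs lie in $\cN$. By Step 2 each $v(\gamma(\tau^{e/2}),N_i(\tau))$ is constant
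for small $\tau>0$, and one of the two constants is $\delta_+$. This contradicts the
minimality of $e$.

\emph{Step 4.} Let $\gamma_0$ minimize $\delta$ and let $\gamma_1$ be generic. The point
$\gamma_0+z(\gamma_1-\gamma_0)$ lies in $\Gamma$ for all but finitely many $z\in\C$. Hence for a
suitable real $c$ the path
\[
\gamma(s)=\gamma_0+\bigl(s+\sqrt{-1}\,cs(1-s)\bigr)(\gamma_1-\gamma_0),\qquad 0\le s\le1,
\]
stays in $\Gamma$. The function $\delta(\gamma(s))$ is piecewise constant, so by Step 3 it is
constant outside a finite set. It equals $\delta(\gamma_0)$ near $s=0$ by Step 1, and
$\delta(\gamma_1)$ near $s=1$ because $\gamma_1$ is generic. Thus
$\delta(\gamma_1)=\delta(\gamma_0)$.
\end{proof}

\section{Existence of scaling for nonnegative maps}\label{sec:exist}
\begin{theo}\label{main}
Let $Q:\C^{n\times n}\to\C^{m\times m}$ be a nonnegative map, and fix any generic
$\gamma\in\Gamma$. Let $\alpha\in\rH_{n,++,1}$ and $\beta\in\rH_{m,++,1}$ have eigenvalue vectors
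$\p\in\Pi_n^\downarrow$ and $\q\in\Pi_m^\downarrow$.
\begin{enumerate}
\item $Q$ bridges $(\alpha,\beta)$ if and only if $(\gamma,\p,\q)$ satisfies \textup{(H$^+$)}.
\item $(\p,\q)$ is approximately attainable if and only if $(\gamma,\p,\q)$ satisfies
\textup{(H)}.
\end{enumerate}
The ``if'' statements hold for every $\gamma\in\Gamma$, generic or not.
\end{theo}
\begin{proof}
Necessity in part \emph{1} follows from Lemma~\ref{necessary} and Theorem~\ref{generic}. The two
marginals of a map have the same trace, so an approximately attainable pair of positive vectors
is a limit of attainable pairs. For fixed $\gamma$, condition (H) is closed in $(\p,\q)$. This
gives necessity in part \emph{2}.

We prove sufficiency in both parts, for arbitrary $\gamma$, by induction on $n+m$. Assume (H).

\emph{Case 1. Only the trivial pairs have weight $1$.}
We show that $(\p,\q)$ is attainable. We may assume that $\alpha=D(\p)$, $\beta=D(\q)$ and, after a
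scaling, that $\gamma=(I_n,I_m)$. We use the fixed point argument of \cite{Fri16} for the maps
\eqref{Qk}, with Cholesky factors in place of square roots.

For positive definite $Z$, let $C(Z)$ be the upper triangular matrix with positive diagonal such
that $Z=C(Z)^*C(Z)$. It is continuous in $Z$. For $X\in\rH_{n,+,1}$ put
\[
B=C(Q_k(X)),\qquad Y=B^{-1}\beta(B^*)^{-1},\qquad G=C(Q_k'(Y))^{-1}\alpha^{1/2}.
\]
Then $G^*Q_k'(Y)G=\alpha$. By Brouwer's theorem the map $X\mapsto GG^*/\tr GG^*$ has a fixed point
$X_k=cGG^*$. Here $c=1$, because
\[
1=\tr\beta=\tr YQ_k(X_k)=c\tr G^*Q_k'(Y)G=c.
\]
So there are invertible upper triangular matrices $G_k,B_k$ with
\begin{equation}\label{triang}
X_k=G_kG_k^*,\qquad V_k:=Q_k(X_k)=B_k^*B_k,\qquad
G_k^*Q_k'\bigl(B_k^{-1}\beta(B_k^*)^{-1}\bigr)G_k=\alpha.
\end{equation}
The matrices $U_k=X_k^{-1/2}G_k$ and $O_k=V_k^{1/2}B_k^{-1}$ are unitary, and \eqref{petz} holds with
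$\alpha_k=U_k\alpha U_k^*$ and $\beta_k=O_k\beta O_k^*$.

Pass to a subsequence along which $X_k\to X$, $U_k\to U$ and $O_k\to O$. Then $G_k$ and $B_k$ converge
to the upper triangular matrices $G=X^{1/2}U$ and $B=O^*Q(X)^{1/2}$. Put $K=\range X=\range G$ and
$L=\ker Q(X)=\ker B$. Lemma~\ref{limit} gives
\begin{equation}\label{atleast}
\tr P_{U^*K}\,\alpha+\tr P_{O^*L}\,\beta\ge1.
\end{equation}
Now $U^*K=(\ker G)^\perp$ is orthogonal to the subspace $E_i\cap\ker G$ of $E_i$. Also
$GE_i\subseteq K\cap E_i$. Therefore
\[
\tr P_{U^*K}P_{E_i}\le i-\dim(E_i\cap\ker G)=\dim GE_i\le\dim(K\cap E_i).
\]
Similarly $O^*L=(\range B)^\perp$ is orthogonal to the subspace $BF_j$ of $F_j$, so
\[
\tr P_{O^*L}P_{F_j}\le j-\dim BF_j=\dim(L\cap F_j).
\]
By \eqref{weight} and \eqref{atleast}, $w_\gamma(K,L)\ge1$. Hence $(K,L)$ is trivial. Since $\tr X=1$,
it is $(\C^n,0)$. Thus $G$ and $B$ are invertible, and we can pass to the limit in \eqref{triang}. The
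scaling with $T=G$ and $S=\beta^{1/2}(B^*)^{-1}$ has marginals $(\alpha,\beta)$.

\emph{Case 2. A nontrivial pair $N=(K,L)$ has weight $1$.}
As $\p$ and $\q$ are positive, $K$ and $L$ are nonzero proper subspaces. In particular this case does
not occur if $n=1$ or $m=1$. If (H$^+$) holds, then $N$ splits, and we first scale $Q$ so that
$(K^\perp,L^\perp)$ is a null pair. Let $(I,J)$ be the position of $N$, and put
$c=\sum_{i\in I}p_i=\sum_{j\notin J}q_j$.

Let $R_1(X)=P_{L^\perp}Q(X)P_{L^\perp}$, regarded as a map from operators on $K$ to operators on
$L^\perp$. Let $R_2(X)=P_LQ(X)P_L$, regarded as a map from operators on $K^\perp$ to operators on $L$.
The assignment $(K_1,L_1)\mapsto(K_1,L_1+L)$ is an isomorphism from the lattice of null pairs of $R_1$
onto the interval $[\hat0,N]$ of $\cN$.

Give $K$ the flag $(K\cap E_i)_{i\in I}$ and the probability vector $(p_i/c)_{i\in I}$. Give $L^\perp$
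the flag $(P_{L^\perp}F_j)_{j\notin J}$ and the probability vector $(q_j/c)_{j\notin J}$. Let $w_1$ be
the resulting weight. For $L_1\subseteq L^\perp$ we have
\[
\dim((L_1+L)\cap F_j)=\dim(L\cap F_j)+\dim(L_1\cap P_{L^\perp}F_j),
\]
and consequently
\[
w_\gamma(K_1,L_1+L)-1=c\,\bigl(w_1(K_1,L_1)-1\bigr).
\]
So $R_1$ satisfies (H). If $M\in[\hat0,N]$ has a complement $M_1$ in $\cN$, then $M_1\wedge N$ is a
complement of $M$ in $[\hat0,N]$, by the modular law. So $R_1$ satisfies (H$^+$) whenever $Q$ does. The
same argument, applied to $Q'$ and $(L,K)$, gives these conclusions for $R_2$, with the vectors
$(p_i/(1-c))_{i\notin I}$ and $(q_j/(1-c))_{j\in J}$.

By induction there are scalings $(R_1)_{S_1,T_1}$ and $(R_2)_{S_2,T_2}$ whose marginals
$(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ have eigenvalues
\[
\bigl((p_i)_{i\in I},(q_j)_{j\notin J}\bigr)\quad\text{and}\quad
\bigl((p_i)_{i\notin I},(q_j)_{j\in J}\bigr).
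\]
This holds exactly under (H$^+$), and to any desired accuracy under (H). For $t>0$ let
$T=T_1\oplus tT_2$ on $K\oplus K^\perp$, and $S=S_1\oplus t^{-1}S_2$ on $L^\perp\oplus L$. Since $N$ is a
null pair,
\begin{align*}
Q_{S,T}(I_n)&=(\beta_1\oplus0)+(tS_1\oplus S_2)\,Q(T_2T_2^*)\,(tS_1\oplus S_2)^*,\\
(Q_{S,T})'(I_m)&=(0\oplus\alpha_2)+(T_1\oplus tT_2)^*\,Q'(S_1^*S_1)\,(T_1\oplus tT_2).
\end{align*}
As $t\to0$ these tend to $\beta_1\oplus\beta_2$ and $\alpha_1\oplus\alpha_2$. This proves part \emph{2}.
If $(K^\perp,L^\perp)$ is a null pair, the two expressions do not depend on $t$. This proves part
\emph{1}.
\end{proof}

\begin{corol}
For a nonnegative map, the attainable pairs $(\p,\q)$ of positive vectors in
$\Pi_n^\downarrow\times\Pi_m^\downarrow$ form a convex set. For any generic $\gamma$, this set is defined
by the inequalities \eqref{hall} with $(I,J,0)\in\cT(\gamma)$, together with their strict versions for
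$(I,J,1)\in\cT(\gamma)$.
\end{corol}

As an example let $Q(X)=(\tr X)I_n-X$ with $n\ge3$. The null pairs with two nonzero components are the
pairs $(K,K)$ with $\dim K=1$, and none of them splits. For almost every $\gamma$ we have
$E_i\cap F_j\ne0$ exactly when $i+j>n$. So the condition is $p_i+q_{n+1-i}<1$ for all $i$. Since
$p_2,q_2<\frac12$, the map $Q$ bridges $(\alpha,\beta)$ if and only if $p_1+q_n<1$ and $p_n+q_1<1$.

Singular density matrices reduce to positive definite ones as follows. Up to unitary scalings they have
the form given in the lemma.

\begin{lemma}
Let $\alpha=\alpha_1\oplus0$ and $\beta=\beta_1\oplus0$, where $\alpha_1\in\rH_{r,++,1}$ and
$\beta_1\in\rH_{s,++,1}$. Then $Q$ bridges $(\alpha,\beta)$ if and only if $Q'(I_m)$ is positive definite
and there is an $r$-dimensional subspace $E$ with the following properties. The space $F=\range Q(P_E)$
has dimension $s$, and the restriction of $Q$, as a map from operators on $E$ to operators on $F$, bridges
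$(\alpha_1,\beta_1)$.
\end{lemma}
\begin{proof}
Both sides are invariant under scaling. If $Q$ is trace preserving and $Q(\alpha)=\beta$, take
$E=\range\alpha$. Conversely, after a scaling we may assume that $E=\range\alpha$, that $Q$ preserves the
trace of operators on $E$, and that $Q(\alpha)=\beta$. The leading $r\times r$ block of $Q'(I_m)$ is then
$I_r$. So $T=C(Q'(I_m))^{-1}$ is the identity on $E$. The map $X\mapsto Q(TXT^*)$ is trace preserving and
sends $\alpha$ to $\beta$.
\end{proof}

\section{Scaling for all pairs of density matrices}\label{sec:all}
Call $Q$ \emph{universal} if it bridges every pair in $\rH_{n,++,1}\times\rH_{m,++,1}$. Let $\u_r$ be the
probability vector whose first $r$ entries are $1/r$; its length will be clear from the context.

\begin{theo}\label{all}
For a nonnegative map $Q:\C^{n\times n}\to\C^{m\times m}$ the following are equivalent.
\begin{enumerate}
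\item $Q$ is universal.
\item With $\varepsilon=\frac1{nm+1}$, the $nm$ pairs
\[
\bigl((1-\varepsilon)\u_r+\varepsilon\u_n,\ (1-\varepsilon)\u_s+\varepsilon\u_m\bigr),
\qquad r\in[n],\ s\in[m],
\]
are attainable.
\item $Q$ bridges $(\frac1nI_n,\frac1mI_m)$, and for all $r\in[n]$, $s\in[m]$ there are subspaces
$E\subseteq\C^n$, $F\subseteq\C^m$ of dimensions $r,s$ such that
\[
\rank P_FQ(X)P_F\ge\frac sr\rank X\quad\text{whenever }X\in\rH_{n,+},\ \range X\subseteq E.
\]
\end{enumerate}
\end{theo}
\begin{proof}
Since $\rank P_FQ(X)P_F=s-\dim(F\cap\ker Q(X))$, the rank condition is equivalent to
\begin{equation}\label{rs}
\frac{\dim K}r+\frac{\dim L}s\le1\quad\text{for all null pairs with }K\subseteq E,\ L\subseteq F.
\end{equation}
Fix a generic $\gamma$. It is clear that \emph{1} implies \emph{2}.

Assume \emph{2}. The choice $(r,s)=(n,m)$ gives the first assertion of \emph{3}. Suppose that a null pair
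violates \eqref{rs} for $E=E_r$, $F=F_s$. The left side of \eqref{rs} is then at least
$1+\frac1{rs}\ge\frac1{1-\varepsilon}$. For the vectors in \emph{2}, the weight of this pair is
\[
(1-\varepsilon)\Bigl(\frac{\dim K}r+\frac{\dim L}s\Bigr)
+\varepsilon\Bigl(\frac{\dim K}n+\frac{\dim L}m\Bigr)>1.
\]
This contradicts Theorem~\ref{main}. So \emph{3} holds.

Assume \emph{3}. If $(K,L)$ is a null pair, so is $(K\cap E,L\cap F)$. Hence \eqref{rs} says that (H) holds
for $(\u_r,\u_s)$ at any flags containing $E$ and $F$. Let $w^{r,s}$ be the weight at $\gamma$ for
$(\u_r,\u_s)$. Theorem~\ref{generic} gives $w^{r,s}\le1$ on $\cN$, for all $r,s$.

Positive vectors $\p\in\Pi_n^\downarrow$, $\q\in\Pi_m^\downarrow$ are convex combinations $\p=\sum a_r\u_r$ and
$\q=\sum b_s\u_s$, where $a_r=r(p_r-p_{r+1})$ and $b_s=s(q_s-q_{s+1})$. Their weight satisfies
\[
w_\gamma(N)=\sum_{r,s}a_rb_s\,w^{r,s}(N)\le1.
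\]
As $a_nb_m>0$, equality forces $w^{n,m}(N)=1$. Then $N$ splits, by Theorem~\ref{main} applied to
$(\u_n,\u_m)$. So (H$^+$) holds and $(\p,\q)$ is attainable.
\end{proof}

Taking $(r,s)=(1,m)$ and $(n,1)$ in \eqref{rs}, we see that every universal map satisfies
\begin{equation}\label{pure}
Q(\x\x^*)\in\rH_{m,++}\ \text{ for some }\x,\qquad Q'(\y\y^*)\in\rH_{n,++}\ \text{ for some }\y.
\end{equation}
The next theorem gives the range in which this alone is enough. Recall that
$d(Q)=\min_{\x\ne0}\rank Q(\x\x^*)$.

\begin{theo}\label{ore}
Let $m=n$.
\begin{enumerate}
\item A nonnegative map $Q$ with $d(Q)+d(Q')>n$ is universal if and only if it satisfies \eqref{pure}.
\item For each $d\in[n-1]$ there is a quantum channel with $d(Q)=d$ and $d(Q')=n-d$ which satisfies
\eqref{pure} and is not universal.
\end{enumerate}
\end{theo}
\begin{proof}
\emph{1}. Assume \eqref{pure}, and put $d=d(Q)$, $d'=d(Q')$. The function $\det Q(\x\x^*)$ is a nonzero
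polynomial in the real and imaginary parts of $\x$. So for almost every $g$ it does not vanish at the first
column of $g$. Fix such a $g$. We claim that almost every $h$ has the following property.
\begin{quote}
$(*)$ Let $a,b,l\ge1$ be integers with $a<n$, $b<d$ and $b+l\le n$. If some nonzero $\x\in E_{a+1}$ satisfies
$\dim(F_{b+l}\cap\ker Q(\x\x^*))\ge l$, then $a>l(d-b)$.
\end{quote}
Consider a triple with $a\le l(d-b)$. A vector $\x$ as in $(*)$ satisfies $\det Q(\x\x^*)=0$. By the choice of
$g$, the lines of $E_{a+1}$ on which this determinant vanishes form a semialgebraic set of real dimension at
most $2a-1$.

Fix such a line, and let $\rho=\rank Q(\x\x^*)\ge d$. Let $h_{b+l}$ consist of the first $b+l$ columns of $h$.
The condition on $h$ is $\rank Q(\x\x^*)h_{b+l}\le b$. The linear map $h\mapsto Q(\x\x^*)h_{b+l}$ is onto a
copy of $\C^{\rho\times(b+l)}$, in which the matrices of rank at most $b$ have complex codimension
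$(\rho-b)l\ge a$. So the matrices $h$ that satisfy the condition for some $\x$ form a semialgebraic set of real
dimension at most $(2a-1)+(2n^2-2a)<2n^2$. This proves the claim.

By Fubini's theorem we can choose $\gamma$ such that $(*)$ and its analog for $Q'$ both hold, and such that the
first columns of $g$ and $h$ serve as $\x$ and $\y$ in \eqref{pure}.

Let $K\subseteq E_r$ and $L\subseteq F_s$ form a null pair, with dimensions $k,l\ge1$. Put $a=r-k$ and $b=s-l$.
Since $E_1\not\subseteq K$ and $F_1\not\subseteq L$, we have $a,b\ge1$. Furthermore
\[
k\le n-d'\le d-1,\qquad l\le n-d\le d'-1.
\]
Suppose that $b<d$. A dimension count in $E_r$ gives $K\cap E_{a+1}\ne0$. So $(*)$ yields
\[
ab>l\,b(d-b)\ge l(d-1)\ge kl.
\]
If $a<d'$, the same conclusion follows by symmetry. In the remaining case $ab\ge dd'>kl$. Thus $ab>kl$ always,
and this is equivalent to $\frac kr+\frac ls<1$.

So \eqref{rs} holds for all $r,s$. For $r=s=n$ we have also shown that only the trivial pairs have weight $1$. By
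Theorem~\ref{main}, $Q$ bridges $(\frac1nI_n,\frac1nI_n)$. By Theorem~\ref{all}, $Q$ is universal.

\emph{2}. For nonzero proper subspaces $K,L\subset\C^n$ consider the quantum channel
\begin{equation}\label{example}
Q(X)=\frac{\tr P_KX}{\dim L^\perp}\,P_{L^\perp}+\frac{\tr P_{K^\perp}X}{n}\,I_n.
\end{equation}
For nonzero $\x,\y$ we have $\y^*Q(\x\x^*)\y=0$ exactly when $\x\in K$ and $\y\in L$. Hence \eqref{pure} holds,
and $(K,L)$ is a null pair that does not split. Take $\dim K=d$ and $\dim L=n-d$. Then $d(Q)=d$, $d(Q')=n-d$, and
$(K,L)$ has weight $1$ for $(\u_n,\u_n)$. So $Q$ does not bridge $(\frac1nI_n,\frac1nI_n)$.
\end{proof}

\begin{corol}
Let $m=n\ge3$, and let $Q$ be given by \eqref{kraus}. If $k\ge n$, then $Q$ is universal for almost every
$(A_1,\ldots,A_k)$. If $k<n$, then $Q$ is never universal.
\end{corol}
\begin{proof}
The rank of $Q(\x\x^*)$ is that of $[A_1\x,\ldots,A_k\x]$. So \eqref{pure} fails if $k<n$, and holds almost
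everywhere if $k\ge n$. Let $k\ge n$ and $c\ge1$. For fixed $\x\ne0$, the tuples for which this rank is at most
$n-c$ have complex codimension $c(k-n+c)\ge c^2$. The lines of $\C^n$ form a family of complex dimension $n-1$. So
for almost every tuple $d(Q)\ge n-\sqrt{n-1}>\frac n2$, and likewise for $Q'$. Apply Theorem~\ref{ore}.
\end{proof}

By comparison, \eqref{kraus} can be positive only if $k\ge2n-1$. Indeed, any $2n-2$ bilinear forms have a common
zero on the product of two projective spaces of dimension $n-1$.

We give two more examples. The first is Choi's map on $\C^{3\times3}$ \cite{CL77},
\[
Q(X)=\diag(2x_{11}+x_{33},\,2x_{22}+x_{11},\,2x_{33}+x_{22})-X.
\]
It is nonnegative, but neither positive nor completely positive. If $\x$ has at least two nonzero entries, the
diagonal term at $X=\x\x^*$ is invertible, so $\rank Q(\x\x^*)\ge2$. For a coordinate vector the rank is $2$, and
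for $\x=(1,1,0)^\top$ it is $3$. The dual map has the same form with two indices interchanged. By
Theorem~\ref{ore}, $Q$ is universal.

The second example shows that in Theorem~\ref{all} it is not enough to check \eqref{pure} and the pair
$(\frac1nI_n,\frac1nI_n)$. Let $n\ge5$, let $\e_1,\ldots,\e_n$ be the standard basis, and let the matrices in
\eqref{kraus} be $I_n$, $\e_1\e_i^*$ and $\e_i\e_1^*$ for $i\in[n]$. The null pairs with two nonzero components are
the pairs of mutually orthogonal subspaces of $\e_1^\perp$. So \eqref{pure} holds, and $Q$ bridges
$(\frac1nI_n,\frac1nI_n)$ by Theorem~\ref{main}. But every plane $F$ contains a line $L\subset\e_1^\perp$, and
$K=\e_1^\perp\cap L^\perp$ has dimension $n-2$. As $\frac{n-2}n+\frac12>1$, condition \eqref{rs} fails for
$(r,s)=(n,2)$.

\section{The Georgiou--Pavon system}\label{sec:GP}
Georgiou and Pavon conjectured that for a positive channel their Schr\"odinger system has a solution with hermitian
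factors \cite[Conjecture~1]{GP15}. In the notation of \cite[\S4]{Fri16}, put $\alpha=\rho_T$, $\beta=\rho_0$,
$X=\phi_T$ and $Y=\hat\phi_0$. With the hermitian factors $\chi_T=X^{1/2}$ and $\chi_0=Q(X)^{1/2}$ the system reads
\begin{equation}\label{GP}
X^{1/2}Q'(Y)X^{1/2}=\alpha,\qquad Q(X)^{1/2}YQ(X)^{1/2}=\beta.
\end{equation}
The factors obtained in \cite{Fri16} need not be hermitian. For positive channels, the solvability of \eqref{GP}
follows from the theorem of Aw and Sidajaya on the Petz map \cite{AS26}; see also \cite[\S9]{Ide16}.

Condition (H$^+$) is not sufficient here. The identity channel bridges any two density matrices with the same
spectrum, while for this channel \eqref{GP} forces $\alpha=\beta$. We therefore use a Hall condition that involves
the matrices themselves. It is vacuous when $Q$ is positive.

\begin{theo}\label{herm}
Let $Q:\C^{n\times n}\to\C^{m\times m}$ be nonnegative, and let $\alpha\in\rH_{n,+,1}$, $\beta\in\rH_{m,+,1}$. Assume
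that
\begin{equation}\label{hermhall}
\tr P_K\alpha+\tr P_L\beta<1\quad\text{for every null pair with }K\ne0,\ L\ne0.
\end{equation}
Then \eqref{GP} has a solution $X\in\rH_{n,+,1}$, $Y\in\rH_{m,+}$ with $Q(X)$ positive definite. If $\alpha$ and
$\beta$ are positive definite, then so are $X$, $Y$ and $Q'(Y)$.
\end{theo}
\begin{proof}
We apply the iteration of \cite{GP15} to the maps \eqref{Qk}. For $X\in\rH_{n,+,1}$ put
\[
Y=Q_k(X)^{-1/2}\beta\,Q_k(X)^{-1/2},\quad Z=Q_k'(Y),\quad
A=Z^{-1/2}\bigl(Z^{1/2}\alpha Z^{1/2}\bigr)^{1/2}Z^{-1/2}.
\]
Here $Z$ is positive definite, since $Y\ne0$, and $A$ is the unique positive semi-definite solution of $AZA=\alpha$.
By Brouwer's theorem the continuous map $X\mapsto A^2/\tr A^2$ has a fixed point $X_k=cA^2$. As
$1=\tr YQ_k(X_k)=c\tr AZA=c$, we have $A=X_k^{1/2}$. Thus \eqref{petz} holds with $\alpha_k=\alpha$ and
$\beta_k=\beta$.

Let $X$ be a limit point of $(X_k)$. Its range is nonzero, so Lemma~\ref{limit} and \eqref{hermhall} give
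$\ker Q(X)=0$. We can therefore pass to the limit in \eqref{petz}, and \eqref{GP} holds with
$Y=Q(X)^{-1/2}\beta Q(X)^{-1/2}$. The last assertion follows by taking determinants in \eqref{GP}.
\end{proof}

The inequality in \eqref{hermhall} cannot be relaxed. For the channel \eqref{example}, the hypothesis is the single
inequality $\tr P_K\alpha+\tr P_L\beta<1$. We show that it is necessary when $\alpha,\beta$ are positive definite and
$\alpha$ commutes with $P_K$. Let $X,Y$ solve \eqref{GP}. The positive definite matrix $Z=Q'(Y)$ commutes with $P_K$
and acts as the scalar $\frac1n\tr Y$ on $K^\perp$. By the formula for $A$ above, $X^{1/2}$ commutes with $P_K$.
Similarly $Q(X)$ acts as the scalar $\frac1n\tr P_{K^\perp}X$ on $L$. As $X$ and $Y$ are positive definite,
\[
1-\tr P_K\alpha=\frac1n\,(\tr P_{K^\perp}X)(\tr Y)>\frac1n\,(\tr P_{K^\perp}X)(\tr P_LY)=\tr P_L\beta.
\]

Unlike Theorem~\ref{main}, Theorem~\ref{herm} gives only a sufficient condition in general. We do not know whether a
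quantum channel for which \eqref{GP} is solvable for all positive definite $\alpha,\beta$ must be positive.

\end{document}
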